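# Exact calibration of the Tsallis-thermometer for classified and mixed event samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact relations for the Tsallis-thermometer and apply them to published fits of identified hadron spectra in pp collisions at $\sqrt s=13$ TeV. The ratio $\kappa=\langle p_T\rangle/T$, so far described by the empirical constant $4.26\pm0.18$, is obtained for any hadron mass in closed form, with a two-sided error bound. It rises strictly with the non-extensivity parameter $q$ and has a single shallow minimum in $m/T$, which lies between 4.30 and 4.32 at $q=1.15$. This explains the apparent proportionality and its breakdown under spherocity selection. We also prove that a Tsallis fit to any smooth falling spectrum measures a secant of its local temperature, which gives an exact law and sharp bounds for the fitted $q$ of a mixed sample. No mixture of the fitted multiplicity and flattenicity classes reproduces the fitted jet-like pion or kaon spectrum.

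## I. Introduction

Collective phenomena once regarded as signatures of the quark–gluon plasma (QGP) also appear in high-multiplicity proton–proton collisions [1,2]. Whether they have the same origin there as in heavy-ion collisions is still open. One way to compare systems of different sizes is to describe their transverse-momentum spectra with non-extensive statistics [3,4]. Each spectrum then becomes a point on the Tsallis-thermometer, the plane of the temperature $T$ and the non-extensivity parameter $q$ [5].

Gyulai, Bíró, Vértesi and Barnaföldi [6] placed ALICE spectra classified by multiplicity, flattenicity and spherocity on this plane, and reached two main conclusions. First, $q$ is larger by 0.03–0.05 in jet-like than in isotropic events. They attributed this to the event shape, because the two classes have nearly equal mean multiplicities. Second, $\langle p_T\rangle\approx\kappa T$ with a common $\kappa=4.26\pm0.18$, in analogy with the hydrodynamic relation $\langle p_T\rangle\approx3T$ [7]. A later PYTHIA study found the same ordering of $q$ from RHIC to LHC energies, and noted that $T$ and $q$ are anticorrelated at fixed $\langle p_T\rangle$ [8].

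However, both conclusions are empirical. Integrals of the massive Tsallis distribution have known hypergeometric representations [9], but these do not show why $\kappa$ should be nearly constant, or when it ceases to be. Equal mean multiplicities also do not imply equal mixtures of events. Fluctuating Boltzmann slopes are known to generate $q>1$ [10,11]. What a fit returns when non-extensive classes are mixed is a different question, which Ref. [6] raises without a quantitative answer.

In this work we derive the mixing law for fitted parameters, test the spherocity effect against arbitrary mixtures, and replace the constant $\kappa$ by its exact dependence on $q$ and $m/T$. All numbers are evaluations of the derived formulas, with inputs from the tables of Ref. [6]. No spectra are refitted or simulated.

## II. Event classification

Ref. [6] tabulates $T$ and $q$ for pions, kaons and protons in 28 event classes. Ten are defined by the forward multiplicity V0M [12]. Sixteen are defined by flattenicity, which measures the uniformity of the event in pseudorapidity and azimuth [13]. We call these 26 the *reference classes*. The remaining two are the jet-like and isotropic deciles of transverse spherocity in high-multiplicity events [14].

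For a hadron of mass $m$, let $m_T=\sqrt{p_T^2+m^2}$ and $x=m_T-m$. We define the reduced spectrum $G$ by

$$
\frac{d^2N}{2\pi p_T\,dp_T\,dy}=m_T\,G(x),\qquad\text{so that}\qquad \frac{d^2N}{dx\,dy}=2\pi m_T^2\,G(x). \tag{1}
$$

A *mixture* of classes $c$ has the spectrum

$$
G(x)=\sum_c G_c(x), \tag{2}
$$

with arbitrary non-negative weights absorbed into the $G_c$. If spherocity acted only by changing the multiplicity and flattenicity composition of the sample, the jet-like spectrum would be a mixture of reference classes.

## III. The Tsallis thermometer

With $\delta=q-1>0$, the Tsallis–Pareto form used in Ref. [6] is $G=F$, where

$$
F(x)=A\left(1+\frac{\delta x}{T}\right)^{-q/\delta}. \tag{3}
$$

Any positive, twice continuously differentiable spectrum with $G'<0$ has a local temperature $\Theta(x)=-G/G'$. For Eq. (3) this is the straight line

$$
\theta(x)=\frac Tq+\gamma x,\qquad \gamma=1-\frac1q . \tag{4}
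$$

This linearity is well known and is used as a diagnostic of spectral shapes [15,16]. It also determines what a fit measures when the spectrum is not of Tsallis form.

Consider a fit of $A$, $T$ and $q$ to at least three bins. The cost may be a $\chi^2$ in the yields or in their logarithms, with any positive diagonal weights, or a Poisson likelihood. *At every stationary point of the fit, the fitted line $\theta$ meets the true curve $\Theta$ at two or more points of the fit range.* Consequently,

$$
1-\frac1{q_{\rm fit}}=\Theta'(\xi) \tag{5}
$$

for some $\xi$ in that range. The proof is in Appendix A. It does not require the fit to be good.

We apply this to a mixture of Tsallis–Pareto classes. With $\beta_c=1/\theta_c(x)$ we have $G_c'=-\beta_cG_c$ and $G_c''=(1+\gamma_c)\beta_c^2G_c$. Since $1+\Theta'=GG''/G'^2$, Eq. (5) becomes the mixing law

$$
2-\frac1{q_{\rm fit}}=\overline{\left(2-\frac1{q_c}\right)}\left[1+\frac{{\rm Var}_\omega(\beta_c)}{\langle\beta_c\rangle_\omega^2}\right]. \tag{6}
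$$

Here $\omega_c=G_c/G$, the bar is an average with weights proportional to $\omega_c\beta_c^2$, and everything is evaluated at $\xi$. The first factor is the non-extensivity within the classes, and the second is generated by mixing them. For $q_c\to1$ we recover the variance formula of superstatistics [10,11].

The unknown point $\xi$ can be eliminated. Let $R$ be the largest ratio $\theta_c(x)/\theta_{c'}(x)$ in the fit range. Averaging $(\beta_c-\beta_{\min})(\beta_{\max}-\beta_c)\ge0$ gives the Kantorovich inequality,

$$
\langle\beta^2\rangle_\omega\le(\beta_{\min}+\beta_{\max})\langle\beta\rangle_\omega-\beta_{\min}\beta_{\max}\le\frac{(1+R)^2}{4R}\langle\beta\rangle_\omega^2 .
$$

Therefore, for any class weights and any binning,

$$
2-\frac1{q_{\min}}\;\le\;2-\frac1{q_{\rm fit}}\;\le\;\left(2-\frac1{q_{\max}}\right)\frac{(1+R)^2}{4R}. \tag{7}
$$

A single class attains the lower bound. The upper bound is approached in a narrow fit range by two classes with equal $q$ and $\omega_1\beta_1=\omega_2\beta_2$. In particular, mixing can never push the fitted $q$ below that of all its components.

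Equation (4) also allows both parameters to be read off without a fit. We use Stein's method of moments, with test functions that vanish at the edges of the acceptance [17]. For a measured range $[x_-,x_+]$, choose a smooth $\psi$ that is positive inside and zero at both ends, such as $(x-x_-)(x_+-x)$. Define

$$
U_k=\left\langle\frac{(x^k\psi)'}{m_T^2}\right\rangle,\qquad V_k=\left\langle\frac{x^k\psi}{m_T^2}\right\rangle, \tag{8}
$$

where the averages run over the particles in that range. By Eq. (1) and integration by parts, $U_k=\int x^kd\lambda$ and $V_k=\int x^k\Theta\,d\lambda$, with the positive measure $d\lambda\propto-\psi G'dx$. Inserting Eq. (4) for $k=0,1$ and solving gives

$$
1-\frac1q=\frac{U_0V_1-U_1V_0}{U_0U_2-U_1^2},\qquad T=\frac{qV_0-(q-1)U_1}{U_0}. \tag{9}
$$

The first denominator is positive by the Cauchy–Schwarz inequality. For a Tsallis–Pareto spectrum, Eq. (9) is exact for every mass and acceptance. It needs no calibration constant and no extrapolation to $p_T=0$.

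This reading makes the effect of mixing explicit. On the full range, with $\psi=x$ and all $q_c<3/2$, it reduces to the moment estimator of Ref. [18],

$$
\frac{2-q}{3-2q}=\frac{\int G\,dx\int x^2G\,dx}{2\left(\int xG\,dx\right)^2}.
$$

The three integrals are additive over classes, so

$$
\frac{2-q}{3-2q}=\overline{\left(\frac{2-q_c}{3-2q_c}\right)}\left[1+\frac{{\rm Var}_\omega(\tau_c)}{\langle\tau_c\rangle_\omega^2}\right],\qquad \tau_c=\frac{T_c}{2-q_c}. \tag{10}
$$

Now $\omega_c$ is proportional to the class yield divided by $m^2+2m\tau_c+2\tau_cT_c/(3-2q_c)$, and the bar uses the weights $\omega_c\tau_c^2$.

As an estimate, we take the pion yield of each V0M class to be proportional to its cross section times $\langle dN_{\rm ch}/d\eta\rangle$. The relative variance in Eq. (10) is then 0.017, which raises $q$ from 1.157 to 1.167. In this reading, multiplicity mixing supplies only about 6% of the minimum-bias value of $q-1$ for pions.

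## IV. Event-shape-related effects

In a restricted fit range, mixing can be as large as the spherocity effect. Two of the pion reference classes have $q=1.16$, with $T=0.09$ and $0.14$ GeV. At $p_T=0.3$ GeV they give $R=1.41$, and the sharp upper bound of Eq. (7) is $q_{\rm fit}=1.21$. A shift of 0.05 in $q$ is thus not by itself evidence of a different kind of event.

A test that is independent of the class weights is provided by the hardness ratio

$$
H=\frac{G(x_2)}{G(x_1)}=\exp\left[-\int_{x_1}^{x_2}\frac{dx}{\Theta(x)}\right].
$$

For every mixture,

$$
H=\sum_c\frac{G_c(x_1)}{G(x_1)}\,H_c\le\max_cH_c . \tag{11}
$$

We take $x_1=2$ GeV and $x_2=10$ GeV, inside the range measured in Ref. [14]. The jet-like fits exceed this bound by factors of **2.3 for pions, 2.5 for kaons and 2.6 for protons** (Appendix B). The isotropic fits, which share the same multiplicity selection, satisfy it.

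The tabulated parameters are rounded to two decimals. Moving all of them by half a unit in the least favorable direction leaves factors of 1.4, 1.7 and 1.7. For protons the gap closes if the quoted uncertainties of 0.01 are added as well, so we claim the exclusion only for pions and kaons. For these species, no reweighting of the 26 reference fits gives the jet-like fit.

The exclusion carries over to the spectra themselves if each agrees with its fit within a factor $\Lambda$ at $x_1$ and $x_2$, with $\Lambda^4$ below the quoted factor. The central values tolerate $\Lambda=1.23$, and the least favorable rounding tolerates $\Lambda=1.09$.

We now turn to the mean transverse momentum. We define $\kappa=\langle p_T\rangle/T$. (Equation (4) of Ref. [6] prints the inverse, but the value 4.26 refers to this ratio.) Let $u=x/T$, $z=m/T$ and $1<q<4/3$. The density $g(u)=(1+\delta u)^{-q/\delta}$ is normalized and has the moments $\mu_k=k!/\prod_{j=1}^k(1-j\delta)$ for $k\le3$. Equations (1) and (3) give

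$$
\kappa(q,z)=\frac{P(z)}{D(z)},\qquad P=\int_0^\infty(z+u)^2\sqrt{u(u+2z)}\,g\,du,\qquad D=z^2+2\mu_1z+\mu_2 . \tag{12}
$$

Set $\nu=1/\delta$ and $a=\delta m/T$, and substitute $u=\nu t/(1-t)$. Then

$$
P=\nu^4\int_0^1t^{1/2}(1-t)^{\nu-4}\,[a+(1-a)t]^2\sqrt{L(t)}\,dt,\qquad L=2a+(1-2a)t. \tag{13}
$$

The factor $L$ is constant at $a=1/2$, and the measured spectra lie on both sides of this value. The rest of the integrand is a positive weight. Its $j$th moment is $B(\tfrac32,\nu-3)\,W_j$, where $B$ is Euler's beta function and

$$
W_j=a^2b_j+2a(1-a)b_{j+1}+(1-a)^2b_{j+2},\qquad b_j=\prod_{i=0}^{j-1}\frac{i+3/2}{i+\nu-3/2}.
$$

Under this weight the mean of $L$ is $\bar L=2a+(1-2a)W_1/W_0$. We average the identity

$$
\sqrt L=\sqrt{\bar L}+\frac{L-\bar L}{2\sqrt{\bar L}}-\frac{(L-\bar L)^2}{2\sqrt{\bar L}\,(\sqrt L+\sqrt{\bar L})^2}.
$$

The linear term drops out, and $\sqrt L$ always lies between $1$ and $\sqrt{2a}$. We obtain

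$$
\boxed{\;\kappa=\kappa_0\,(1-\varepsilon),\qquad
\kappa_0=\frac{\nu^2\,B(\tfrac32,\nu-3)\,W_0\sqrt{\bar L}}{a^2+\dfrac{2a}{\nu-1}+\dfrac{2}{(\nu-1)(\nu-2)}}\;} \tag{14}
$$

with

$$
\varepsilon=\frac{(1-2a)^2\left[W_2/W_0-(W_1/W_0)^2\right]}{2\bar L\,(\ell+\sqrt{\bar L})^2}\ge0 \tag{15}
$$

for some $\ell$ between $1$ and $\sqrt{2a}$. The two end values of $\ell$ enclose $\kappa$ rigorously. For all entries of Table II, $\varepsilon$ is below 0.8% for pions and below 0.12% for kaons and protons.

Three global properties are proved in Appendix A:

1. At fixed $z$, $\kappa$ increases strictly with $q$.
2. At fixed $m$ and $q$, $\langle p_T\rangle$ increases strictly with $T$, so $\langle p_T\rangle$ and $q$ determine $T$ uniquely.
3. At fixed $q$, $\kappa$ falls from the massless value $3/(4-3q)$ to a unique minimum in $z$, and then grows without bound.

The first two imply the anticorrelation noted in Ref. [8]. The third accounts for the observed scaling. At the typical value $q=1.15$ we prove

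$$
4.30<\min_z\kappa<4.32,\qquad 4.30<\kappa<4.76\quad\text{for }1\le z\le7 . \tag{16}
$$

The fits of Ref. [6] span $z\approx1.0$–$6.3$. The proportionality therefore holds because pions, kaons and protons all lie near one shallow minimum, at similar values of $q$. The minimum itself is within 1.5% of the empirical 4.26.

Spherocity selection changes $q$ and so breaks the proportionality. From isotropic to jet-like events, $\kappa$ rises from 4.95 to 5.66 for pions, from 4.37 to 5.08 for kaons, and from 3.82 to 4.32 for protons. The increase is 13–16% for all three species. Applied to these fitted curves, the rule $T=\langle p_T\rangle/4.26$ errs by $-10\%$ to $+33\%$.

Equation (14) gives the first moment of the fitted curve, whereas Ref. [6] used a parametrization of the measured $\langle p_T\rangle$. Comparing the two tests the Tsallis–Pareto form itself. All tabulated pion fits have $q\ge1.15$ and $T\ge0.09$ GeV. Properties 1 and 3 and Table II then give $\kappa\ge4.50$ for each of them, which is above the empirical band. An excess of soft pions over the fit would have this effect, but we cannot establish the cause from the tables alone. For pions, Eq. (9) applied within the fit range is therefore preferable to any estimate based on the extrapolated $\langle p_T\rangle$.

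## V. Conclusions

We have replaced the empirical constant $\kappa=4.26\pm0.18$ by a closed formula with a rigorous error bound, valid for Tsallis–Pareto spectra of any mass and any $1<q<4/3$. The near constancy of $\kappa$ follows from its unique, shallow minimum in $m/T$. Its strict growth with $q$ makes it 13–16% larger in jet-like than in isotropic events. Both $T$ and $q$ can also be obtained from particle averages in a finite acceptance.

A Tsallis fit measures a secant of the local temperature. For mixed samples this separates the fitted non-extensivity into an intrinsic factor and a mixing factor, with sharp bounds. The hardness ratio strengthens the event-shape interpretation of Ref. [6] from a comparison of mean multiplicities to the exclusion of every mixture of the reference fits, for pions and kaons.

The numerical applications are limited by the two-decimal precision of the published parameters. Fits with correlated uncertainties and the statistical precision of Eq. (9) remain to be studied. The relations do not depend on the collision system, so they can be applied directly to O–O and Ne–Ne data.

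## Appendix A: Derivations

**Secant property.** We adapt the classical sign-change argument for Chebyshev systems [19]. Let $n_i$ and $f_i$ be the integrals of $m_T^2G$ and $m_T^2F$ over the ordered, non-overlapping bins. Point values are treated in the same way. Each cost in Sec. III has the form $\sum_iC_i(f_i)$, where $r_i=-C_i'(f_i)$ has the sign of $n_i-f_i$.

With $w=1+\delta x/T$,

$$
\frac{\partial\ln F}{\partial\ln A}=1,\qquad
\frac{\partial\ln F}{\partial T}=\frac{q}{\delta T}\Big(1-\frac1w\Big),\qquad
\frac{\partial\ln F}{\partial q}=\frac{\ln w-q(1-1/w)}{\delta^2}.
$$

These span the functions $h=c_0+c_1/w+c_2\ln w$. Stationarity therefore means that

$$
\sum_ir_i\int_{{\rm bin}\ i}h\,F\,m_T^2\,dx=0\qquad\text{for every such }h. \tag{A1}
$$

For non-constant $h$, the derivative $dh/dw=(c_2w-c_1)/w^2$ has at most one zero. Given two points, some nonzero $h$ vanishes at both. By Rolle's theorem these zeros are simple and are its only ones. A single prescribed sign change is realized by $\ln(w/w_1)$, and no sign change by a constant.

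Suppose that the $r_i$ are not all zero and change sign at most twice. Choose $h$ to change sign exactly at bin edges that separate the groups of equal sign, and match its overall sign to that of the $r_i$. Every term of Eq. (A1) is then non-negative and at least one is positive, which is a contradiction.

Hence either four bins have alternating signs of $n_i-f_i$, or $n_i=f_i$ in all bins. In both cases $\ln(G/F)$ has at least three distinct zeros. Its derivative $1/\theta-1/\Theta$ then has at least two. Rolle's theorem applied to $\Theta-\theta$ gives Eq. (5).

**Properties 1 and 2.** If the ratio of two probability densities crosses unity once, from below, then the numerator gives a larger mean to every strictly increasing function, including $p_T$.

For $q_2>q_1$,

$$
\frac{d}{du}\ln\frac{g_2}{g_1}=\frac{(q_2-q_1)(u-1)}{(1+\delta_1u)(1+\delta_2u)}.
$$

The ratio of the normalized densities $(z+u)^2g_i/D_i$ starts at $D_1/D_2<1$, because $\mu_1$ and $\mu_2$ increase with $q$. It decreases up to $u=1$ and then increases to infinity. It thus crosses unity once, which proves property 1.

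Raising $T$ at fixed $q$ raises $\theta(x)$ everywhere. The ratio of the two spectra is then strictly increasing in $x$, which proves property 2.

**Property 3.** Put $Y=u+2z$. The first three $z$ derivatives of $\sqrt u\,(z+u)^2Y^{1/2}$ are

$$
\sqrt u\left[2(z+u)Y^{1/2}+(z+u)^2Y^{-1/2}\right],
$$

$$
\sqrt u\left[2Y^{1/2}+4(z+u)Y^{-1/2}-(z+u)^2Y^{-3/2}\right],
$$

$$
3\sqrt u\,(Y^2+z^2)\,Y^{-5/2}.
$$

The $j$th derivative is bounded by a constant times $Y^{3-j}$, so we may differentiate under the integral. This gives $P(0)=\mu_3$, $P'(0)=3\mu_2$ and $P'''>0$.

For any constant $k$, the function $\Phi=P-kD$ has $\Phi'''>0$, since $D$ is quadratic. Suppose that it had three positive zeros, counted with multiplicity. The strictly convex $\Phi'$ would then have two. It would be positive from $z=0$ up to the first of them, which does not precede the first zero of $\Phi$. Thus $\Phi'(0)>0$ and $\Phi(0)<0$, that is,

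$$
\frac{3}{1-3\delta}=\frac{\mu_3}{\mu_2}<k<\frac{3\mu_2}{2\mu_1}=\frac{3}{1-2\delta},
$$

which is impossible. So $\kappa$ takes each value at most twice for $z>0$, counted with multiplicity.

We have $\kappa'(0)=-3\delta/(1-3\delta)<0$. Also $\kappa\to\infty$, because $P\ge z^2\sqrt{2z}\int\sqrt u\,g\,du$. A minimum therefore exists at some $z>0$.

At any stationary point $z_0>0$, choose $k=\kappa(z_0)$. Then $\Phi$ has a zero of multiplicity exactly two at $z_0$, has no other positive zero, and is positive at infinity. Thus $z_0$ is the strict global minimum, and there is no other stationary point.

**Equation (16).** At $z_*=\nu/2$ we have $L\equiv1$, and Eq. (13) gives

$$
P(z_*)=\tfrac14\nu^4B(\tfrac32,\nu-3)(1+2b_1+b_2),\qquad
P'(z_*)=\tfrac14\nu^3B(\tfrac32,\nu-3)(5+b_1-5b_2-b_3).
$$

Let $Q$ be the quadratic that matches $P(0)$, $P(z_*)$ and $P'(z_*)$. The Hermite remainder is $P-Q=\tfrac16P'''(\zeta)\,z(z-z_*)^2$ for some $\zeta>0$, so $P\ge Q$ for all $z\ge0$.

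For $q=1.15$ we have $z_*=10/3$, $B=0.114916$, $P(0)=18.335$, $P(z_*)=96.379$ and $P'(z_*)=39.534$. Hence

$$
Q=4.836z^2+7.292z+18.335,\qquad Q-4.30\,D=0.536z^2-2.825z+3.881 .
$$

The last discriminant is $-0.34$, so $\kappa>4.30$ everywhere. On the other hand, $\kappa(z_*)=4.319$. By property 3, the maximum on $[1,7]$ is at an end point. There $\kappa\le\kappa_0$, with $\kappa_0=4.759$ at $z=1$ and $4.724$ at $z=7$.

## Appendix B: Hardness ratios and coefficients of the event classes

For Eq. (3),

$$
\ln H=-\frac q\delta\,\ln\frac{T+\delta x_2}{T+\delta x_1}.
$$

Since $\theta=x-(x-T)/q$, the ratio $H$ increases with both $T$ and $q$ when $x_1>T$. It is therefore enough to compare the reference classes that no other class dominates in both parameters. Their $(T/{\rm GeV},q)$ values are:

- Pions: (0.14, 1.16), (0.11, 1.17).
- Kaons: (0.23, 1.15), (0.22, 1.16), (0.18, 1.17).
- Protons: (0.35, 1.09), (0.34, 1.10), (0.32, 1.11), (0.31, 1.12), (0.28, 1.13), (0.24, 1.14), (0.17, 1.16).

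**Table I.** Test of Eq. (11). In the last column, $T/{\rm GeV}$ and $q$ are lowered by 0.005 for the jet-like class and raised by 0.005 for all reference classes.

| Hadron | Jet-like $(T,q)$ | $\ln H_{\rm jet}$ | Hardest reference class | $\ln H_{\max}$ | $H_{\rm jet}/H_{\max}$ | Least favorable rounding |
|---|---|---|---|---|---|---|
| $\pi^\pm$ | (0.12, 1.19) | −8.745 | (0.11, 1.17) | −9.579 | 2.30 | 1.44 |
| K$^\pm$ | (0.22, 1.19) | −7.906 | (0.22, 1.16) | −8.809 | 2.47 | 1.68 |
| p, $\bar{\rm p}$ | (0.31, 1.15) | −8.338 | (0.17, 1.16) | −9.311 | 2.65 | 1.70 |

**Table II.** Equations (14) and (15) for the extreme V0M classes and the spherocity classes, with $m=0.1396$, $0.4937$ and $0.9383$ GeV. The bound on $\varepsilon$ is the error of the formula. The rounding of the input $q$ affects $\kappa$ by about 2%.

| Hadron | Class | $T$ (GeV) | $q$ | $a$ | $\kappa_0$ | $\varepsilon$ (%) below | $\kappa$ |
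|---|---|---|---|---|---|---|---|
| $\pi^\pm$ | V0M I, isotropic | 0.14 | 1.16 | 0.160 | 4.981 | 0.78 | 4.95 |
| | V0M X | 0.09 | 1.15 | 0.233 | 4.517 | 0.36 | 4.50 |
| | Jet-like | 0.12 | 1.19 | 0.221 | 5.680 | 0.42 | 5.66 |
| K$^\pm$ | V0M I | 0.22 | 1.15 | 0.337 | 4.365 | 0.09 | 4.36 |
| | V0M X | 0.14 | 1.15 | 0.529 | 4.326 | 0.01 | 4.33 |
| | Isotropic | 0.23 | 1.15 | 0.322 | 4.378 | 0.12 | 4.37 |
| | Jet-like | 0.22 | 1.19 | 0.426 | 5.085 | 0.02 | 5.08 |
| p, $\bar{\rm p}$ | V0M I | 0.31 | 1.11 | 0.333 | 3.915 | 0.07 | 3.91 |
| | V0M X | 0.15 | 1.14 | 0.876 | 4.542 | 0.12 | 4.54 |
| | Isotropic | 0.32 | 1.10 | 0.293 | 3.826 | 0.11 | 3.82 |
| | Jet-like | 0.31 | 1.15 | 0.454 | 4.316 | 0.01 | 4.32 |
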